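\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\qfpt}{qfpt}
\DeclareMathOperator{\ns}{ns}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
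\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Jumping numbers of quasi-test ideals]{Discreteness and rationality of jumping numbers of quasi-test ideals on smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the jumping numbers of the quasi-test ideals of a divisor on a smooth variety in positive characteristic are discrete and rational. In particular, the quasi-$F$-pure threshold of a hypersurface is a rational number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and let $D$ be an effective $\Q$-divisor on a smooth variety $X$ over $k$.
The singularities of $D$ are measured by three decreasing families of ideals, namely the test ideals, the quasi-test ideals and the multiplier ideals:
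\[
\tau(X,tD)\subseteq\tau^q(X,tD)\subseteq\mathcal J(X,tD)\qquad(t\ge0).
\]

The quasi-test ideal was introduced in \cite{KTTWYY}.
It is the union of an increasing sequence of ideals $\tau_n(X,tD)$, where $\tau_n$ is defined through Witt vectors of length $n$, and it cuts out the locus where $(X,tD)$ is not quasi-$F$-regular in the sense of \cite{TWY}.
A real number $t>0$ is called a \emph{jumping number} if
\[
\tau^q(X,tD)\neq\tau^q(X,(t-\varepsilon)D)\quad\text{for all small }\varepsilon>0.
\]
The smallest jumping number at a point $x\in\Supp D$ is the quasi-$F$-pure threshold $\qfpt_x(D)$ (see Definition~\ref{def:qfpt}; cf.\ \cite[Section~6]{KTY}).

For the two classical families, the jumping numbers are discrete and rational.
For multiplier ideals, this is read off from a log resolution whenever one exists.
For test ideals, it is a theorem of Blickle--Musta\c t\u a--Smith (\cite{BMS08}, \cite{BMS09}; see also \cite{KLZ} and \cite{BSTZ}), whose proof rests on the fact that $pt$ is a jumping number whenever $t$ is.

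However, neither argument applies to quasi-test ideals.
Their jumping numbers are not stable under multiplication by $p$ (Example~\ref{ex:cusp}), and they need not be among the candidates provided by a log resolution (Example~\ref{ex:K3}).
To our knowledge, even the rationality of the threshold has been known in general only for $\dim X\le2$, where it equals the log canonical threshold by \cite{KTTWYY}.
Our main result settles the problem in every dimension and every characteristic.

\begin{theoremA}[Theorem~\ref{thm:main}]\label{intro:main}
Let $X$ and $D$ be as above.
Then there exists an integer $r\ge1$ such that $\tau^q(X,tD)$ is constant on each interval
\[
\frac jr\le t<\frac{j+1}r\qquad(j\in\Z_{\ge0}).
\]
In particular, the jumping numbers form a discrete set of rational numbers.
\end{theoremA}

\begin{theoremA}[Corollary~\ref{cor:qfpt}]
For every $x\in\Supp D$, the quasi-$F$-pure threshold $\qfpt_x(D)$ is a rational number.
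\end{theoremA}

Note that the singularities of $D$ are arbitrary, and that resolution of singularities is not assumed.

To describe the proof, let $X$ be affine of dimension $N$ and let $D=\operatorname{div}(f)$.
We consider the top compactly supported Witt vector cohomology $H$ of $X$.
To each class $p^{-e}F^e(x)\in H[1/p]/H$ with $x\in H$, we attach its order, which is the infimum of the exponents $t$ such that a fractional power $[f]^t$ of the Teichm\"uller lift kills it.
The set of these orders is stable under multiplication by $p$, and it contains $pt$ for every jumping number $t$.
The difficulty is that it involves Witt vectors of all lengths at once, so no chain condition is available.
The main step is the following bound, in which the power of $p$ does not depend on $e$.

\begin{theoremA}[Theorem~\ref{thm:alteration}]\label{intro:alteration}
There exist integers $\kappa\ge1$ and $c\ge0$ with the following property.
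Let $0\le a\le b$ and $l\ge1$ be integers such that $(a,b+N]\cap\frac{p^l}{\kappa}\Z=\emptyset$.
Then, for all $x\in H$ and $e\ge1$,
\[
[f]^bF^e(x)\in p^eH\quad\Longrightarrow\quad p^{c+(N+1)l}[f]^aF^e(x)\in p^eH.
\]
\end{theoremA}

A class killed by a fixed power of $p$ can be followed inside the solution space of a first-order equation in the de Rham--Witt complex.
This space satisfies the descending chain condition modulo the classes killed by $[f]$ (Proposition~\ref{prop:horizontal}).
Together with two stabilization results of Hartshorne--Speiser--Lyubeznik type, this restricts the accumulation points of the orders enough to force rationality.

Finally, we compare the threshold with the non-splitting index $\ns(f)$ of Takamatsu--Yoshikawa \cite{TY}.
By their result, this index computes the Artin invariant of supersingular quartic K3 surfaces (see Example~\ref{ex:K3} for the precise statement).

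\begin{theoremA}[Proposition~\ref{prop:ns}]
Assume that $D=\operatorname{div}(f)$ is reduced and that $n:=\ns(f)$, computed at $x\in D$, is finite.
Then
\[
1-\frac2{p^{n-1}}\le\qfpt_x(D)\le1-\frac1{p^n}.
\]
\end{theoremA}

We now outline the contents.
In Section~\ref{sec:Witt}, we describe quasi-test ideals in terms of $H$.
In Section~\ref{sec:order}, we introduce the order function and study twisted horizontal classes.
In Section~\ref{sec:bounds}, we prove Theorem~\ref{intro:alteration} and the stabilization results.
In Section~\ref{sec:main}, we deduce Theorem~\ref{intro:main}.
Section~\ref{sec:examples} contains the examples.

\begin{remark}
Several of our arguments adapt known ones.
Theorem~\ref{intro:alteration} is a de Rham--Witt analogue of the functional equation for $f^s$, and its proof follows the pattern of Kashiwara's argument \cite{Kas}, with an alteration in place of a resolution.
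Subsection~\ref{ss:stabilization} uses Gabber's proof of the Hartshorne--Speiser--Lyubeznik theorem \cite[Section~13]{Gab}.
The passage from rational accumulation points to arbitrary ones is in the spirit of \cite{KLZ}.
For a relation between quasi-$F$-splitting and the usual $F$-pure threshold, see \cite{GJ}.
We do not treat singular ambient varieties.
\end{remark}

\section{Quasi-test ideals via Witt vector cohomology}\label{sec:Witt}

In this section, we fix notation and rewrite the definition of quasi-test ideals so that all lengths are handled at the same time.

\begin{notation}\label{not:setup}
Unless stated otherwise, $X=\Spec R$ is a smooth affine variety over $k$ of dimension $N\ge1$ with $\omega_R\simeq R$, and $D=\operatorname{div}(f)$ for a nonzero nonunit $f\in R$.
\begin{itemize}
\item
For a torsion $W(k)$-module $M$, we set
\[
M^\vee:=\Hom_{W(k)}(M,W(k)[1/p]/W(k)).
\]
This is a linearly compact module, and its closed submodules are the annihilators of the submodules of $M$.
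For such modules, inverse limits are exact, continuous images are closed, and a decreasing family of nonempty closed cosets has nonempty intersection.
\item
A $W_n(R)$-module is called \emph{cofinite} if it is the dual of a finitely generated one.
This property passes to closed submodules, to the quotients by them, and to Frobenius pushforwards.
The closed submodules of a cofinite module satisfy the descending chain condition.
\item
For $\cF\in D^b_{\mathrm{coh}}(W_n(R))$, we define the compactly supported cohomology by
\[
H^j_c(\cF):=\Ext^{N-j}_{W_n(R)}(\cF,W_n\omega_R)^\vee,
\]
where $W_n\omega_R$ is the dualizing module.
It is cofinite, and it vanishes for $j\ne N$ if $\cF$ is a maximal Cohen--Macaulay module.
On modules, $H^N_c$ is right exact and kills those supported in dimension less than $N$.
By duality for finite morphisms, $H^j_c$ commutes with restriction of scalars along $F$ and along $W_{n+1}(R)\to W_n(R)$.
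\item
Let $W_n\Omega^\bullet_R$ be the de Rham--Witt complex \cite{Ill}.
We regard it, and the similar complexes below, as a complex of $W_n(R)$-modules through $F^n$.
Set
\[
H^{(i)}:=\varprojlim_nH^N_c(W_n\Omega^i_R),\qquad H:=H^{(0)},\qquad H_n:=H^N_c(W_n(R)).
\]
The operators $F$, $V$, $d$ and multiplication by $W\Omega^\bullet_R$ act continuously on $H^{(\bullet)}$.
They satisfy the Leibniz rule and the usual relations, such as $FV=VF=p$, $FdV=d$ and $dF=pFd$.
\end{itemize}
\end{notation}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item Each $W_n\Omega^i_R$ is maximal Cohen--Macaulay, and $H^{(i)}$ is $p$-torsion free.
\item We have $H/V^nH=H_n$, and $[f]\colon H\to H$ is surjective.
\item If $z\in H$ satisfies $F^jdz\in p^mH^{(1)}$ for some $j\ge0$, then $z\in F^mH$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ekedahl's duality \cite{Eke}, we have $W_n\omega_R=W_n\Omega^N_R$, and the product gives
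\[
R\Hom(W_n\Omega^i_R,W_n\omega_R)\simeq W_n\Omega^{N-i}_R.
\]
Here the restriction map is dual to $\underline p\colon W_n\Omega^{N-i}_R\to W_{n+1}\Omega^{N-i}_R$, which lifts a form and multiplies it by $p$.
The direct limit along $\underline p$ is $p$-divisible, and $H^{(i)}$ is its dual.
This proves (1).
Assertion (2) follows from the right exactness of $H^N_c$ and the exactness of inverse limits.

We prove (3) by induction on $m$, the case $m=0$ being trivial.
The sequence
\[
0\to W_n(R)\xrightarrow{F}F_*W_n(R)\xrightarrow{F^{n-1}d}F^n_*\Omega^1_R
\]
is exact, and the image and the cokernel of the last map are locally free $R$-modules (\cite[0.2.2 and I.3.11]{Ill}).
Hence it remains exact after applying $H^N_c$.
If $m\ge1$ and $n>j$, then $F^{n-1}dz$ maps to zero in $H^N_c(\Omega^1_R)$, so the image of $z$ in $H_n$ has a unique preimage under $F$.
Thus $z=Fz'$ for some $z'\in H$.
Since $pF^{j+1}dz'=F^jdz$, we obtain $F^{j+1}dz'\in p^{m-1}H^{(1)}$ by (1), and the induction hypothesis applies to $z'$.
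\end{proof}

\begin{notation}\label{not:P}
Set $\Lambda:=\Z[1/p]_{\ge0}$.
For $s=w/p^e\in\Lambda$, we define
\[
K_s:=\Ker\bigl([f]^wF^e\colon H\to H\bigr).
\]
Since $F$ is injective on $H$, this closed submodule depends only on $s$, and it increases with $s$.
For $t\in\R$, we set
\[
W_n(t):=\{(g_0,\dots,g_{n-1})\in W_n(R[1/f])\mid f^{\lfloor p^it\rfloor}g_i\in R\text{ for all }i\}
\]
and $P_t:=\varprojlim_nH^N_c(W_n(t))$.
The set $W_n(t)$ is a $W_n(R)$-module, because the polynomials defining the Witt vector operations are weighted homogeneous.
It is an iterated extension of Frobenius pushforwards of $R$.
If $D$ is reduced, it is the Witt divisorial module $W_nR(tD)$ of \cite[Section~2]{KTTWYY}.
We have maps $F\colon P_t\to P_{pt}$, isomorphisms $[f]\colon P_{t+1}\to P_t$, and exact sequences
\begin{equation}\label{eq:P}
0\to P_{p^nt}\xrightarrow{V^n}P_t\to H^N_c(W_n(t))\to0.
\end{equation}
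For $t\ge0$, the natural map $H=P_0\to P_t$ is surjective.
\end{notation}

\begin{lemma}\label{lem:K}
Let $s\in\Lambda$ and $x\in H$.
\begin{enumerate}
\item We have $x\in K_s$ if and only if the image of $x$ in $P_s$ is killed by a power of $p$.
\item If $x$ maps to zero in $H^N_c(W_n(s))$, then $x\in K_s+V^nH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=w/p^e$.
Since $P_w\simeq H$ is torsion free and $V^eF^e=p^e$, the torsion submodule of $P_s$ is the kernel of $F^e\colon P_s\to P_w$.
This gives (1).
Assertion (2) follows from (1), \eqref{eq:P} and the surjectivity of $H\to P_{p^ns}$.
\end{proof}

We recall the description of quasi-test ideals by quasi-tight closure from \cite{KTTWYY}.
Let $t\in\Q_{\ge0}$, and let $\m$ be a maximal ideal of $R$.
An element of $H^N_\m(R(tD))$ belongs to $0^*_{tD,n}$ if there exists $0\ne g\in R$ such that, for every $e\gg0$, it lifts to the kernel of
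\[
[g]F^e\colon H^N_\m(W_nR(tD))\to H^N_\m(W_nR(p^etD)).
\]
The submodule $\tau_n(X,tD)\omega_R\subseteq\omega_R(-\lfloor tD\rfloor)$ is, at every $\m$, the annihilator of $0^*_{tD,n}$ under local duality, and $\tau^q(X,tD)=\bigcup_n\tau_n(X,tD)$.

\begin{proposition}\label{prop:tau}
Let $T\colon F_*W_n\omega_R\to W_n\omega_R$ be the trace of Frobenius.
Then
\begin{equation}\label{eq:tau}
\tau_n(X,tD)\omega_R=\omega_R\cap\bigcup_{w/p^e>t}T^e\bigl(F^e_*[f]^wW_n\omega_R\bigr).
\end{equation}
In particular, the annihilator of $\tau^q(X,tD)\omega_R$ in $\omega_R^\vee=H/VH$ is
\[
\bigcap_{s\in\Lambda,\ s>t}(K_s+VH)/VH.
\]
\end{proposition}

\begin{proof}
Fix $\m$, and set $L_n:=H^N_\m(W_n(R))$.
For $s=w/p^e$, let $L_n(s)$ be the kernel of $[f]^wF^e$ on $L_n$.
Since $R$ is regular, $F$ is injective on $L_n$.
Moreover, if $g\neq0$ and $[g]F^ey=0$ for all $e\gg0$, then $y=0$.
Indeed, both statements hold for $n=1$, and the general case follows from the filtration by the images of the powers of $V$.
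Since $L_n$ is Artinian, $L_n(s)$ takes a constant value $L$ for $s>t$ close to $t$.
By local duality, \eqref{eq:tau} amounts to the following claim: an element $z\in L_1$ maps into $0^*_{tD,n}$ if and only if it lifts to $L$.

An element of $L$ is killed by $[f]^{\lfloor p^et\rfloor+1}F^e$ for every $e$, so the ``if'' part holds with $g=f$.
Conversely, assume that $z$ maps into $0^*_{tD,n}$, and take $g$ as in the definition.
The map $L_n\to H^N_\m(W_nR(tD))$ is surjective, and so is the induced map between the images of $V$.
Hence the lifts in the definition come from lifts of $z$ to $L_n$.
Choose $s>t$ with $L_n(s)=L$.
For $e\gg0$, the element $z$ then lifts to
\[
A_e:=\Ker\bigl([g][f]^{p^es}F^e\colon L_n\to L_n\bigr).
\]
The injectivity of $F$ gives $A_{e+1}\subseteq A_e$, and we have $\bigcap_eA_e=L$.
Thus $A_e=L$ for $e\gg0$, which proves the claim.

The last assertion follows by taking the union of \eqref{eq:tau} over $n$ and passing to annihilators.
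\end{proof}

For real $t\ge0$, we set $\tau^q(X,tD):=\bigcup_{s\in\Q,\,s>t}\tau^q(X,sD)$.
By \eqref{eq:tau}, this agrees with the previous definition for rational $t$, and the last assertion of Proposition~\ref{prop:tau} holds for all real $t\ge0$.

\section{Order function and twisted horizontal classes}\label{sec:order}

\subsection{Definition and properties of the order function}

\begin{definition}
The operators $F$ and $V$ are bijective on $H[1/p]$.
We set
\[
Q:=H[1/p]/H,\qquad Q_n:=V^{-n}H/H,\qquad Q_\infty:=\bigcup_nQ_n.
\]
For $s\in\Lambda$, let $Q(s)$ be the image of $K_s[1/p]$ in $Q$.
We define the \emph{order} of $\xi\in Q$ by
\[
\theta(\xi):=\inf\{s\in\Lambda\mid\xi\in Q(s)\}\in[0,\infty].
\]
\end{definition}

Each $Q[p^n]=p^{-n}H/H$ is linearly compact, and $Q_n=\Ker(V^n)$ is a closed $W(k)$-submodule of it.
The $Q(s)$ are $W(R)$-submodules whose intersections with $Q[p^n]$ are closed.
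In particular, $\theta(\xi+\xi')\le\max\{\theta(\xi),\theta(\xi')\}$.

\begin{lemma}\label{lem:order}
The following hold.
\begin{enumerate}
\item For $w\in\Z_{\ge0}$, we have $Q(w)=\Ker([f]^w\colon Q\to Q)$ and
\[
\theta([f]^w\xi)=\max\{\theta(\xi)-w,0\}.
\]
\item We have $VQ(ps)=Q(s)$, and hence $\theta(V\xi)\le\theta(\xi)/p$.
\item For every $\xi\in Q_\infty$, there exists $\xi'\in Q_\infty$ with $V\xi'=\xi$ and $\theta(\xi')=p\theta(\xi)$.
\item Under the isomorphism $V\colon Q_1\to H/VH$, the annihilator of $\tau^q(X,tD)\omega_R$ corresponds to $\{\xi\in Q_1\mid\theta(\xi)\le pt\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K_0=0$ and $K_{s+1}=[f]^{-1}K_s$.
Since $[f]$ is surjective on $H$, it follows that $Q(s+1)=[f]^{-1}Q(s)$, which gives (1).
The identity $[f]^wF^{e+1}V=p[f]^wF^e$ gives $V(K_{ps}[1/p])=K_s[1/p]$.
This proves (2), and (4) follows from it and Proposition~\ref{prop:tau}.

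For (3), we may assume that $\xi\in Q_n$ has finite order.
By (2), the sets $V^{-1}(\xi)\cap Q(ps)$ with $s>\theta(\xi)$ are nonempty closed cosets in $Q_{n+1}$.
Any element of their intersection has the required properties.
\end{proof}

\subsection{Twisted horizontal classes}

The differential induces a map $d\colon Q\to H^{(1)}[1/p]/H^{(1)}$.
It vanishes on $Q_\infty$, since $dV^{-n}x=F^ndx$.

\begin{definition}
For $m\ge1$ and $w\in\Z/p^m$, we set
\[
Z_{m,w}:=\{\zeta\in Q[p^m]\mid[f]\,d\zeta=w\,d[f]\cdot\zeta\},\qquad
S_{m,w}:=Z_{m,w}/(Z_{m,w}\cap Q(1)).
\]
We let $\lambda\in W(R)$ act on $Z_{m,w}$ as multiplication by $F^m(\lambda)$.
Since $dF^m=p^mF^md$ and $F^mV^m=p^m$, this makes $Z_{m,w}$ and $S_{m,w}$ into $W_m(R)$-modules.
\end{definition}

By the Leibniz rule, for $\xi\in Q_\infty$ and $w\in\Z_{\ge0}$ we have
\begin{equation}\label{eq:state}
p^m[f]^w\xi=0\quad\Longrightarrow\quad[f]^w\xi\in Z_{m,w}.
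\end{equation}

\begin{proposition}\label{prop:horizontal}
If $\zeta\in Z_{m,w}$ and $F^m\zeta=0$, then $[f]\zeta=0$.
Furthermore, the $W_m(R)$-module $S_{m,w}$ is cofinite.
\end{proposition}

\begin{proof}
Since $F^m([f]\zeta)=0$, the class $[f]\zeta$ is represented by $F^{-m}z$ for some $z\in H$.
We apply $F^m$ to the equality
\[
d([f]\zeta)=(w+1)\,d[f]\cdot\zeta.
\]
The right-hand side becomes $(w+1)F^m(d[f])\cdot F^m\zeta=0$, and the left-hand side becomes the class of $p^{-m}dz$.
Hence $dz\in p^mH^{(1)}$.
By Lemma~\ref{lem:basic}(3), we obtain $z\in F^mH$, that is, $[f]\zeta=0$.

Next, consider the continuous $W_m(R)$-linear map
\[
Z_{m,w}\subseteq p^{-m}H/H\xrightarrow{p^m}H/V^mH=F^m_*H_m.
\]
Its image is cofinite, and its kernel consists of the elements killed by $F^m$.
By the first assertion, $S_{m,w}$ is a quotient of this image by a closed submodule.
\end{proof}

\section{Uniform bounds for $p$-torsion}\label{sec:bounds}

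In order to use \eqref{eq:state}, we need to bound $m$ independently of $\xi$.

\subsection{A bound via alterations}

\begin{notation}\label{not:alteration}
By \cite[Theorem~4.1]{dJ}, there exists a generically \'etale alteration $\pi\colon Y\to X$ such that $Y$ is smooth and $E:=\Supp\pi^*D$ is a simple normal crossing divisor.
Let $c$ be the $p$-adic valuation of $\deg\pi$.
Let $\kappa\ge1$ be any common multiple of the multiplicities of $\pi^*D$, and set
\[
B:=\tfrac1\kappa\Z.
\]
\end{notation}

\begin{theorem}\label{thm:alteration}
Let $0\le a\le b$ and $l\ge1$ be integers such that $(a,b+N]\cap p^lB=\emptyset$.
If $\xi\in Q_\infty$ and $[f]^b\xi=0$, then
\[
p^{c+(N+1)l}[f]^a\xi=0.
\]
\end{theorem}

\begin{proof}
For $w\in\Z$, we define the subcomplexes
\[
\cK_{w,n}:=[f]^{-w}W_n\Omega^\bullet_Y(\log E),\qquad
\cC_n:=\bigl([f]^{-b}W_n(R)\to[f]^{-b-1}W_n\Omega^1_R\to\cdots\bigr)
\]
of the de Rham--Witt complexes of the function fields of $Y$ and $X$, respectively.
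They fit into the commutative diagram
\[
\begin{tikzcd}
W_n\Omega^\bullet_R\arrow[r]\arrow[d,"\pi^*"']&\cC_n\arrow[d,"\pi^*"]\\
R\pi_*\cK_{a,n}\arrow[r]&R\pi_*\cK_{b+N,n}.
\end{tikzcd}
\]

\smallskip\noindent
{\bf Step 1.}
We show that $p^{(N+1)l}$ acts as zero on $\cK_{b+N,n}/\cK_{a,n}$ in the derived category.
Since this complex lies in degrees $0,\dots,N$, it suffices to show that $p^l$ kills its cohomology sheaves.

The question is local on $Y$.
The complexes do not change when $f$ is multiplied by a unit, and they commute with \'etale base change.
Thus we may assume that
\[
Y=\Spec k[y_1,\dots,y_N],\qquad f=y_1^{\mu_1}\cdots y_r^{\mu_r},\qquad\mu_j\mid\kappa.
\]
We use the description of $W_n\Omega^\bullet_{Y\setminus E}$ by integral forms \cite[I.2]{Ill}.
It is a direct sum of subcomplexes indexed by the exponents $\alpha\in\Z[1/p]^N$ with $\alpha_j\ge0$ for $j>r$.
The summand is acyclic if $\alpha\notin\Z^N$.
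If $\alpha\in\Z^N$, it is the part of multidegree $\alpha$ of the de Rham complex of $W_n(k)[y_1^{\pm1},\dots,y_r^{\pm1},y_{r+1},\dots,y_N]$.
On this part, contraction with $y_j\partial/\partial y_j$ is a homotopy between $\alpha_j$ and zero.

The subcomplex $\cK_{w,n}$ is the sum of the summands with $\alpha_j\ge-w\mu_j$ for all $j\le r$.
Hence, if $\alpha\in\Z^N$ occurs in the quotient, then $-\alpha_j/\mu_j\in(a,b+N]$ for some $j\le r$.
By assumption, $\alpha_j$ is then not divisible by $p^l$.
Therefore $p^l$ kills the cohomology of every summand.

\smallskip\noindent
{\bf Step 2.}
Choose $e$ with $\xi\in Q_e$, and write $\xi=p^{-e}y$ with $y\in H/p^eH$.
Set $h(\cF):=H^N_c(\cF\otimes^L_\Z\Z/p^e)$.
By Lemma~\ref{lem:basic}(1), the terms of the complexes in the top row of the diagram have only $H^N_c$, and the inverse limits of these groups are torsion free.
It follows that
\[
\varprojlim_nh(W_n\Omega^\bullet_R)=\Ker\bigl(d\colon H/p^e\to H^{(1)}/p^e\bigr),\qquad
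\varprojlim_nh(\cC_n)\subseteq P_b/p^e\simeq H/p^e,
\]
and the map between them is multiplication by $[f]^b$.
Since $d\xi=0$ and $[f]^b\xi=0$, the element $y$ defines classes $y_n\in h(W_n\Omega^\bullet_R)$ that vanish in $h(\cC_n)$.
By the diagram and Step~1, the class $p^{(N+1)l}y_n$ vanishes in $h(R\pi_*\cK_{a,n})$.

Dualizing $\pi^*\colon W_n\omega_X\to R\pi_*W_n\omega_Y$, we obtain the trace map
\[
\operatorname{Tr}\colon R\pi_*W_n\cO_Y\to W_n\cO_X
\]
(cf.\ \cite[Chapter~II]{Gro}).
It is the usual trace where $\pi$ is finite \'etale, so $\operatorname{Tr}\circ\pi^*=\deg\pi$.
Consider the composition
\[
R\pi_*\cK_{a,n}\to R\pi_*([f]^{-a}W_n\cO_Y)\xrightarrow{[f]^a}R\pi_*W_n\cO_Y\xrightarrow{\operatorname{Tr}}W_n(R),
\]
where the first map is the projection to degree zero.
Applying $h$, we see that $(\deg\pi)p^{(N+1)l}[f]^ay$ vanishes in $h(W_n(R))$ for every $n$.
Since $\varprojlim_nh(W_n(R))=H/p^eH$, the assertion follows.
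\end{proof}

\subsection{Stabilization of chains}\label{ss:stabilization}

\begin{lemma}\label{lem:Gabber}
Let $A_0\supseteq A_1\supseteq\cdots$ be finitely generated $W_m(R)$-modules, and set $C_i:=\Supp(A_i/A_{i+1})$.
Assume that the following hold for every $i$.
\begin{enumerate}
\item[(a)] We have $C_{i+1}\subseteq C_i$.
\item[(b)] If $g\in R$ vanishes on $C_i$, then there exists $a$ such that $[g]^aA_i\subseteq A_j$ for all $j$.
\end{enumerate}
Then the chain is stationary.
\end{lemma}

\begin{proof}
By (a), there exists $i$ such that $C_j=C_i$ for all $j\ge i$.
By (b), the module $A_i/\bigcap_jA_j$ is supported on $C_i$, so it has finite length at each generic point of $C_i$.
Such a point cannot lie in $C_j$ for all $j$.
Hence $C_i=\emptyset$.
\end{proof}

\begin{proposition}\label{prop:relation}
Let $S$ be a cofinite $W_m(R)$-module, let $h\ge1$, and let $\Gamma\subseteq S\oplus F^h_*S$ be a closed submodule.
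Let $S_0\subseteq S_1\subseteq\cdots$ be closed submodules of $S$ such that
\[
S_{i+1}=\{z\in S\mid(z,z')\in\Gamma\text{ for some }z'\in S_i\}.
\]
Then this chain is stationary.
\end{proposition}

\begin{proof}
Write $S=A^\vee$ and $\Gamma=G^\vee$.
The two projections are dual to linear maps $\alpha\colon A\to G$ and $\beta\colon F^h_*A\to G$, and the annihilators $A_i\subseteq A$ of the $S_i$ satisfy
\[
A_{i+1}=\alpha^{-1}(\beta(F^h_*A_i)).
\]
This recursion commutes with localization, so condition (a) of Lemma~\ref{lem:Gabber} holds.

For (b), we may assume $i=0$.
Choose $a$ with $[g]^aA_0\subseteq A_1$.
We show that $[g]^{2a}A_0\subseteq A_j$ by induction on $j$.
Assume this for $j$, and let $z\in A_1$.
Write $\alpha(z)=\beta(F^h_*z')$ with $z'\in A_0$.
Then
\[
\alpha([g]^az)=\beta(F^h_*[g]^{ap^h}z')\in\beta(F^h_*A_j).
\]
Thus $[g]^{2a}A_0\subseteq[g]^aA_1\subseteq A_{j+1}$, as desired.
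\end{proof}

For $r\in p^{-1}B$, the module $W_n(t)$ does not depend on
\begin{equation}\label{eq:window}
t\in\Bigl[r-\frac1{p^n\kappa},\,r\Bigr).
\end{equation}
We denote it by $W_n(r^-)$, and we set $P_{r^-}:=\varprojlim_nH^N_c(W_n(r^-))$.

\begin{proposition}\label{prop:torsion}
A single power of $p$ kills the torsion submodules of $P_{r^-}$ for all $r\in p^{-1}B$.
\end{proposition}

\begin{proof}
We have $P_{r^-}=M_r^\vee$, where
\[
M_r:=\varinjlim_n\Hom_{W_n(R)}(W_n(r^-),W_n\omega_R).
\]
Thus it suffices to show that the chains $\{p^jM_r\}_j$ are stationary, uniformly in $r$.
Using multiplication by $[f]$, we let $r$ run through the finite set $p^{-1}B/\Z$.

The duals of $V$ and $F$ are linear maps
\[
U\colon M_r\to F_*M_{pr},\qquad T\colon F_*M_{pr}\to M_r
\]
with $TU=p$.
As in \eqref{eq:P}, the map $U$ is surjective, and $M_r[U^n]:=\Ker(U^n)$ is the $n$-th term of the direct limit.
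In particular, $T^2(p^jM_{p^2r})=p^{j+2}M_r$.
We consider the finitely generated $R$-modules
\[
A_j:=\bigoplus_r\bigl(p^jM_r\cap M_r[U]\bigr).
\]

We claim that $A_j=A_{j+1}$ implies $p^jM_r=p^{j+1}M_r$ for all $r$.
Let $z\in p^jM_r$ be killed by $U^{n+1}$.
By induction on $n$, we have $Uz\in p^{j+1}M_{pr}$, so $Uz=Uz'$ for some $z'\in p^{j+1}M_r$.
Then $z-z'\in A_j=A_{j+1}$, which proves the claim.
The same argument works after inverting a Teichm\"uller element.
Hence the chain $\{A_j\}$ satisfies condition (a) of Lemma~\ref{lem:Gabber}, and it remains to verify (b).

Replacing $M_r$ by $p^iM_r$, we may assume $i=0$.
Let $g$ vanish on $C_0$.
Choose $a_0$ with $g^{a_0}A_0\subseteq A_2$.
Since $A_2$ is finitely generated, there exists $n$ such that
\begin{equation}\label{eq:A2}
A_2\subseteq\bigoplus_rT^2(M_{p^2r}[U^n]).
\end{equation}
Set $a:=2a_0+n+2$, and assume that $g^aA_0\subseteq A_j$ for some $j$.
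If $z\in M_r[U^{\nu+1}]$, then
\[
U^\nu\bigl([g]^{\lceil a/p^\nu\rceil}z\bigr)\in g^aA_0\subseteq A_j.
\]
By the surjectivity of $U$, this gives $[g]^{\lceil a/p^\nu\rceil}z\in p^jM_r+M_r[U^\nu]$.
Since $\sum_{\nu<n}\lceil a/p^\nu\rceil\le2a+n$, we obtain
\[
[g]^{2a+n}M_r[U^n]\subseteq p^jM_r\quad\text{for all }r.
\]
As $p^2\ge4$, it follows from \eqref{eq:A2} that $g^{\lceil(2a+n)/4\rceil}A_2\subseteq A_{j+2}$.
We have $a_0+\lceil(2a+n)/4\rceil\le a$, and therefore $g^aA_0\subseteq A_{j+2}$.
Starting from $j=0$, we obtain (b).
\end{proof}

\subsection{A bound at the points of $B$}

Theorem~\ref{thm:alteration} gives no uniform bound near the points of $B$ that are highly divisible by $p$.
On the left of these points, we obtain one from Proposition~\ref{prop:torsion}.

\begin{proposition}\label{prop:left-bound}
There exist $m_0\ge1$ and $\gamma>0$ such that, for all $\sigma\in B_{>0}$, $j\in\Z_{\ge0}$ and $\xi\in Q_\infty$,
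\[
\theta(\xi)<p^j\sigma\quad\Longrightarrow\quad\theta(p^{m_0+j}\xi)\le p^j(\sigma-\gamma).
\]
\end{proposition}

\begin{proof}
Fix $l$ with $p^l\ge(N+2)p\kappa$, and set $\gamma:=p^{-l}$ and $m_1:=c+(N+1)l$.
Let $p^{m_2}$ be as in Proposition~\ref{prop:torsion}, and set $m_0:=m_1+m_2$.

We first treat the case $j=0$.
Write $\sigma=p^nr$ with $n\ge1$ and $r\in p^{-1}B\setminus B$.
Then the distance from $p^lr$ to $p^lB$ is at least $N+2$.
Hence $b:=\lceil p^lr\rceil$ and $a:=b-2$ satisfy the assumption of Theorem~\ref{thm:alteration}.
Since $\theta(V^n\xi)<r$, Lemma~\ref{lem:order} gives $\eta\in Q_\infty$ with $V^l\eta=V^n\xi$ and $[f]^b\eta=0$.
Thus $p^{m_1}[f]^a\eta=0$, and so
\[
\theta(p^{m_1}V^n\xi)\le a/p^l\le r-\gamma.
\]
By Lemma~\ref{lem:order}(3) again, we can write
\[
p^{m_1}\xi=\xi'+\xi'',\qquad\theta(\xi')\le p^n(r-\gamma)\le\sigma-\gamma,\qquad\xi''\in Q_n.
\]

Since $\theta(\xi'')<p^nr$, the class $\xi''$ is represented by $V^{-n}x$ with $x\in K_s$ for some $s<r$.
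By Lemma~\ref{lem:K}(1), the image of $x$ in $P_{r^-}$ is torsion, and hence it is killed by $p^{m_2}$.
In particular, $p^{m_2}x$ vanishes in $H^N_c(W_n(t))$ for every $t\in\Lambda$ satisfying \eqref{eq:window}.
By Lemma~\ref{lem:K}(2), we obtain $p^{m_2}\xi''\in Q(p^nt)$ for all such $t$.
Therefore
\[
\theta(p^{m_2}\xi'')\le\sigma-1/\kappa\le\sigma-\gamma,
\]
which proves the case $j=0$.

In general, we apply this case to $V^j\xi$.
By Lemma~\ref{lem:order}(3), there exists $\xi'$ with $V^j\xi'=p^{m_0}V^j\xi$ and $\theta(\xi')\le p^j(\sigma-\gamma)$.
Since $p^{m_0}\xi-\xi'\in Q_j$ is killed by $p^j$, the assertion follows.
\end{proof}

\section{Discreteness and rationality}\label{sec:main}

\subsection{Accumulation points of orders}

Let $\Sigma\subseteq\R/\Z$ be the image of $\theta(Q_\infty)\setminus\{\infty\}$.
By Lemma~\ref{lem:order}(3), we have $p\Sigma\subseteq\Sigma$.
We say that $s\in\R/\Z$ is a \emph{limit from above} (resp.\ \emph{from below}) if $\Sigma$ meets $(s,s+\varepsilon)$ (resp.\ $(s-\varepsilon,s)$) for every $\varepsilon>0$.

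\begin{proposition}\label{prop:above}
Every limit from above belongs to $B/\Z$.
\end{proposition}

\begin{proof}
Suppose that $s\in(0,1)\setminus B$ is a limit from above.
Choose $l\ge1$ such that
\[
[p^ls-2,\,p^ls+N+1]\cap p^lB=\emptyset.
\]
By Lemma~\ref{lem:order}(3), there exist $\xi_i\in Q_\infty$ with $\theta(\xi_i)=p^l(w_i+s_i)$, where $w_i\in\Z_{\ge0}$ and the $s_i$ strictly decrease to $s$.
We may assume that $p^ls_i<\lfloor p^ls\rfloor+1$ for all $i$.
Set
\[
a_i:=p^lw_i+\lfloor p^ls\rfloor-1,\qquad m:=c+(N+1)l.
\]
Then $a_i\ge0$, $[f]^{a_i+2}\xi_i=0$ and $(a_i,a_i+2+N]\cap p^lB=\emptyset$.
By Theorem~\ref{thm:alteration} and \eqref{eq:state}, we have $\zeta_i:=[f]^{a_i}\xi_i\in Z_{m,a_i}$.
Passing to a subsequence, we may assume that the class $w$ of $a_i$ modulo $p^m$ does not depend on $i$.

The orders $\theta(\zeta_i)=p^ls_i-\lfloor p^ls\rfloor+1$ are greater than $1$ and strictly decreasing.
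Hence the closed submodules
\[
\{\zeta\in Z_{m,w}\mid\theta(\zeta)\le\theta(\zeta_i)\}
\]
induce a strictly descending chain in $S_{m,w}$.
This contradicts Proposition~\ref{prop:horizontal}.
\end{proof}

\begin{proposition}\label{prop:below}
No point of $\Q/\Z$ is a limit from below.
\end{proposition}

\begin{proof}
The set of limits from below is stable under multiplication by $p$.
Thus it suffices to consider the class of a number $\rho\in\Z_{(p)}$ with $2<\rho\le3$.
In this proof, we replace $\kappa$ by a multiple so that $\rho\in B$, and we take $m_0$ and $\gamma$ as in Proposition~\ref{prop:left-bound}.
Choose $q=p^h$ with $h\ge1$ such that $a:=(q-1)\rho\in\Z$ and $q\gamma>3$.
Set $m:=m_0+h$ and $Z:=Z_{m,-\rho}$.

We define
\[
\Gamma:=\{(V^h\eta,[f]^a\eta)\mid\eta\in Q\}\cap(Z\oplus F^h_*Z).
\]
Only elements $\eta\in Q[p^{m+h}]$ contribute, so $\Gamma$ is closed.
It is a submodule by the projection formula for $V$.
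Set $Z_0:=0$ and
\[
Z_{i+1}:=\{\zeta\in Z\mid(\zeta,\zeta')\in\Gamma\text{ for some }\zeta'\in Z_i\}.
\]
This is an ascending chain of closed submodules.
Since $a/q\ge1$, we have
\[
Z_1=Z\cap Q(a/q)\supseteq Z\cap Q(1).
\]
Hence the images of $Z_1,Z_2,\dots$ in $S_{m,-\rho}$ satisfy the same recursion with respect to the image of $\Gamma$.
By Propositions~\ref{prop:horizontal} and~\ref{prop:relation}, there exists $i_0$ such that $Z_i\subseteq Z_{i_0}$ for all $i$.
By Lemma~\ref{lem:order}, every $(\zeta,\zeta')\in\Gamma$ satisfies $\theta(\zeta)\le(a+\theta(\zeta'))/q$.
By induction, the elements of $Z_i$ have order at most $\rho-\rho/q^i$.
Therefore
\begin{equation}\label{eq:gap}
\theta(\zeta)\le\rho-\rho/q^{i_0}\quad\text{for all }\zeta\in\bigcup_iZ_i.
\end{equation}

Now let $\xi\in Q_\infty$ satisfy $\theta(\xi)=\sigma-\delta$ with $\sigma\in\rho+\Z$ and $\delta>0$.
By Lemma~\ref{lem:order}(3), there exist $\xi_j\in Q_\infty$ such that
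\[
\xi_0=\xi,\qquad V^h\xi_{j+1}=\xi_j,\qquad\theta(\xi_j)=q^j(\sigma-\delta).
\]
The numbers $w_j:=q^j\sigma-\rho$ are integers with $w_{j+1}=qw_j+a$.
For $j\ge m$, we have $w_j\equiv-\rho\pmod{p^m}$, and Proposition~\ref{prop:left-bound} gives
\[
0\le\theta(p^m\xi_j)\le q^j\sigma-q\gamma<w_j.
\]
Hence $\zeta_j:=[f]^{w_j}\xi_j$ belongs to $Z$ by \eqref{eq:state}.
Taking $\eta=[f]^{qw_j}\xi_{j+1}$, we see that $(\zeta_j,\zeta_{j+1})\in\Gamma$.
Moreover, $\zeta_j=0$ as soon as $q^j\delta>\rho$.
It follows that $\zeta_m\in\bigcup_iZ_i$.
Since $\theta(\zeta_m)\ge\rho-q^m\delta$, the inequality \eqref{eq:gap} yields
\[
\delta\ge\rho/q^{i_0+m}.
\]
This bound does not depend on $\xi$, so the class of $\rho$ is not a limit from below.
\end{proof}

\begin{theorem}\label{thm:Sigma}
We have $\Sigma\subseteq\Q/\Z$, and there is no limit from below.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:below}, it suffices to show that the closure $\overline\Sigma$ is contained in $\Q/\Z$.
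By Proposition~\ref{prop:above}, every point of $\overline\Sigma$ outside the finite set $B/\Z$ is the left endpoint of an open interval disjoint from $\overline\Sigma$.
Hence $\overline\Sigma$ is countable.
Let $\Sigma'$ be its set of accumulation points.
Both $\overline\Sigma$ and $\Sigma'$ are closed and stable under multiplication by $p$.

Let $A\subseteq\R/\Z$ be the compact set of points at distance at least $1/(2p\kappa)$ from $B/\Z$.
Outside $A$, multiplication by $p$ multiplies the distance to $B/\Z$ by $p$.
Thus the orbit $\{p^iz\}_{i\ge0}$ of an irrational point $z$ contains infinitely many distinct points of $A$.

Suppose that $\overline\Sigma$ contains an irrational point.
Then $\Sigma'$ meets $A$.
By compactness and Zorn's lemma, there exists a minimal closed subset $C\subseteq\Sigma'$ with $pC\subseteq C$ and $C\cap A\ne\emptyset$.
Take $z\in C\cap A$.
By Proposition~\ref{prop:above}, it is a limit from below, so it is irrational by Proposition~\ref{prop:below}.
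The set of accumulation points of its orbit is a closed subset of $C$ that is stable under $p$ and meets $A$.
By minimality, it is equal to $C$.
Hence $C$ is a nonempty compact set without isolated points.
This contradicts the countability of $\overline\Sigma$.
\end{proof}

\subsection{Jumping numbers and quasi-$F$-pure thresholds}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth variety over a perfect field of characteristic $p>0$, and let $D$ be an effective $\Q$-divisor on $X$.
Then there exists an integer $r\ge1$ such that $\tau^q(X,tD)$ depends only on $\lfloor rt\rfloor$.
\end{theorem}

\begin{proof}
Replacing $D$ by a multiple and taking a finite affine cover, we may assume that we are in the setting of Notation~\ref{not:setup}.
Set $\Theta:=\theta(Q_1)\cap[0,p]$.
By Theorem~\ref{thm:Sigma}, the set $\Theta$ consists of rational numbers and contains no strictly increasing sequence.
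By Lemma~\ref{lem:order}(4), a strictly decreasing sequence in $\Theta$ would give a strictly ascending chain of ideals of $R$.
Hence $\Theta$ is finite.

Since $[f]^pQ_1\subseteq Q_1$, every finite element of $\theta(Q_1)$ lies in $\Theta+p\Z$ by Lemma~\ref{lem:order}(1).
Thus these elements lie in $\frac pr\Z$ for some $r\ge1$, and the assertion follows from Lemma~\ref{lem:order}(4).
\end{proof}

\begin{definition}\label{def:qfpt}
Let $X$ and $D$ be as in Theorem~\ref{thm:main}, and let $x\in\Supp D$.
The \emph{quasi-$F$-pure threshold} $\qfpt_x(D)$ is the supremum of the numbers $t\in\Q_{\ge0}$ such that $\lfloor tD\rfloor=0$ at $x$ and $(\cO_{X,x},tD)$ is quasi-$F^\infty$-split.
Here, the latter condition means that for every $e$, the pair is $n$-quasi-$F^e$-split for some $n$ (see \cite{TWY}).
\end{definition}

\begin{corollary}\label{cor:qfpt}
The number $\qfpt_x(D)$ is the smallest $t$ such that $\tau^q(X,tD)_x\ne\cO_{X,x}$.
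In particular, it is rational.
\end{corollary}

\begin{proof}
We may again use Notation~\ref{not:setup}.
Let $s=w/p^e$ with $\lfloor sD\rfloor=0$ at $x$.
By definition, the pair $(\cO_{X,x},sD)$ is $n$-quasi-$F^e$-split if and only if
\[
\omega_R\subseteq T^e(F^e_*[f]^wW_n\omega_R)\quad\text{at }x.
\]
Since $T$ is surjective, this condition depends only on $s$ and $n$.
Hence it holds for some $n$ if and only if the pair is quasi-$F^\infty$-split.
As quasi-$F^\infty$-splitting is preserved when the boundary decreases, the assertion follows from \eqref{eq:tau} and Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The cusp}

\begin{example}\label{ex:cusp}
Let $f=y^2-x^3\in k[x,y]$ and $p=3$.
A two-dimensional pair over $k$ is quasi-$F$-regular if and only if it is klt (\cite{KTTWYY}).
Hence the smallest jumping number is $5/6$.
By Lemma~\ref{lem:order}(1) and (4), we have
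\[
\tau^q(X,(t+1)D)=f\,\tau^q(X,tD).
\]
Since $1/2$ is not a jumping number, none of the numbers $p^i\cdot5/6$ with $i\ge1$ is a jumping number.
This is why we work with the orders of all elements of $Q_\infty$, and not only with those of $Q_1$.
\end{example}

\subsection{Supersingular K3 surfaces}

Set $t_n:=1-2/p^n$.
Following \cite{TY}, the \emph{non-splitting index} $\ns(f)$ at a point $x\in D$ is the least $n\ge1$ such that $(\cO_{X,x},t_nD)$ is not $n$-quasi-$F$-split.

\begin{proposition}\label{prop:ns}
Assume that $D$ is reduced and that $n:=\ns(f)$ is finite.
Then
\[
1-\frac2{p^{n-1}}\le\qfpt_x(D)\le1-\frac1{p^n}.
\]
\end{proposition}

\begin{proof}
Shrinking $X$, we may assume that $(X,t_iD)$ is $i$-quasi-$F$-split for $1\le i<n$ and that $\qfpt_x(D)$ is the smallest jumping number on $X$.
By duality, $(X,t_iD)$ is $i$-quasi-$F$-split if and only if the kernel of
\[
F\colon H^N_c(W_i(t_i))\to H^N_c(W_i(pt_i))
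\]
maps to zero in $H_1$.

For the lower bound, we may assume $n\ge2$.
We show by induction on $i<n$ that $P_{t_i}$ is torsion free.
This holds for $P_{t_0}\simeq H$.
For $i\ge1$, the module $P_{pt_i}\simeq P_{t_{i-1}}$ is torsion free, so a torsion element $z\in P_{t_i}$ satisfies $Fz=0$.
Then $z=Vz'$ by the splitting and \eqref{eq:P}, and $z'=0$ since it is torsion.
Now Lemma~\ref{lem:K}(1) gives $K_{t_{n-1}}\subseteq VH$, so $\tau^q(X,tD)=R$ for $t<t_{n-1}$ by Proposition~\ref{prop:tau}.

Next, we prove the upper bound.
Since $(X,t_nD)$ is not $n$-quasi-$F$-split, Lemma~\ref{lem:K}(2) gives $z\in H\setminus VH$ with $Fz\in K_{pt_n}+V^nH$.
Let $\xi\in Q_n$ be the class of $V^{-n}z$, and set $w:=p^n-2$.
Then $F\xi\in Q(pw)$, that is, $F([f]^w\xi)=0$.
By \eqref{eq:state} and Proposition~\ref{prop:horizontal} with $m=1$, we obtain $[f]^{w+1}\xi=0$.
Thus $z\in K_{1-p^{-n}}+V^nH$, and therefore $\tau^q(X,(1-p^{-n})D)\ne R$.
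\end{proof}

\begin{example}\label{ex:K3}
Let $k$ be algebraically closed with $p\ge3$.
Let $f\in k[x,y,z,w]$ define a smooth supersingular quartic surface with Artin invariant $\sigma\le9$.
By \cite[Theorem~A]{TY}, we have $\ns(f)=\sigma$ at the origin.
If $\sigma\ge3$, then Proposition~\ref{prop:ns} gives
\[
\frac34<1-\frac2{p^{\sigma-1}}\le\qfpt_0(D)\le1-\frac1{p^\sigma}<1.
\]
For instance, the quartic $x^4+x^2y^2+y^3z+yz^3+w^4$ in characteristic $3$ has $\sigma=3$ by \cite[Section~6]{TY}.
On the other hand, the blow-up of the origin is a log resolution of $(\mathbb A^4,D)$, and all candidate jumping numbers of this resolution lie in $\frac14\Z$.
Thus the integer $r$ in Theorem~\ref{thm:main} cannot in general be taken to be the least common multiple of the multiplicities on a log resolution.
\end{example}

\end{document}
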